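\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}

\title{Multiplicative forms of higher degree and zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $f$ be a form of degree $d$ in $N$ variables over a field $k$. It is called \emph{multiplicative} if there is an identity $f(x)f(y)=f(z)$ in which the coordinates of $z$ are \emph{rational} functions of $x$ and $y$. For $d=2$ and $\operatorname{char}k\neq2$, the anisotropic multiplicative forms are the Pfister forms. They are nonsingular, and $N$ is a power of $2$ (A.~Pfister \cite{Pf}). This rests on the theorem that an anisotropic quadratic form which represents the generic value of another one contains it as a subform (J.~W.~S.~Cassels \cite{Ca}, \cite{Pf}).

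For $d\geq3$, the known results concern more special identities: $z$ bilinear (R.~D.~Schafer \cite{Sch}), $z$ linear in $y$ (S.~Pumpl\"un \cite{Pu}, who also considers the general notion), or compositions of diagonal forms (see \cite{HLLT}). To my knowledge, two questions were open. In which numbers of variables do multiplicative forms exist? Are there nonsingular ones, which would be the Pfister forms of degree $d$?

For forms \emph{without a zero-cycle of degree $1$}, a condition which for $d=2$ just means anisotropic, we answer the first question in general and the second in odd degree. Such a form, of any degree and possibly singular, cannot represent the generic value of a nondegenerate form in more variables (Theorem~\ref{t1}). Rational composition formulas satisfy the Hopf condition, and the dimensions $N\geq2$ of multiplicative forms are exactly the prime powers (Theorem~\ref{t2} and Corollary~\ref{c1}). In odd degree prime to the characteristic, none of these forms is nonsingular (Theorem~\ref{t5}).

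Along the way we obtain incompressible hypersurfaces of every degree and dimension (Theorem~\ref{t3}), and an analogue of the theorem of N.~Karpenko and A.~Merkurjev \cite{KM} on quadrics (Theorem~\ref{t4}). Degree formulas give such statements in special dimensions, for instance in degree $p$ and dimension $p^c-1$ (\cite{Me}, \cite{Za}; see also \cite{Ha}). For quasilinear forms, see \cite{Sc}.

The proofs compute intersection numbers on the complement of the zeros of the forms. For polynomial identities between quadratic forms this was done in \cite{SS} and \cite{DI}, following Hopf \cite{Ho}. The use of the localization sequence to relate such a complement to the index is taken from \cite{CTL}. Calculation modulo cycles on anisotropic varieties is also the principle of Vishik's isotropic Chow groups \cite{Vi}.

All forms are nonzero and have the same degree $d\geq2$. For a form $f$ in $N$ variables, $X_f\subset\PP^{N-1}_k$ is the hypersurface $f=0$.

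\section{Index and intersection numbers}

\begin{definition}
For a $k$-scheme $X$ of finite type, write $I(X)$ for the gcd of the degrees of its closed points, with $I(\emptyset)=0$. The \emph{index} of a form $f$ is $I(f)=\gcd(d,I(X_f))$. The form is \emph{nondegenerate} if $X_f$ has no geometric point of multiplicity $d$, and \emph{nonsingular} if $X_f$ is smooth.
\end{definition}

A form in one variable has index $d$. For $N\geq2$, restriction to a line shows that $I(f)=I(X_f)$. Thus $I(f)>1$ means that $X_f$ has no zero-cycle of degree $1$.

\begin{lemma}\label{l1}
Let $f$ and $g$ be forms over $k$.
\begin{enumerate}
\item[(a)] The integers $I(X)$ and $I(f)$ are unchanged by a purely transcendental extension of $k$.
\item[(b)] Let $v$ be a discrete valuation on a field $F\supset k$, trivial on $k$. If $f$ is anisotropic over the residue field, then $v(f(u))=d\min_i v(u_i)$ for every nonzero vector $u$ over $F$.
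\item[(c)] Over $K=k(t)$ or $k((t))$, the index of $f(x)-tg(y)$ is divisible by $\gcd(I(f),I(g))$.
\item[(d)] If $f$ is nondegenerate and $g$ represents $f(x)$ over $k(x)$, then $I(g)$ divides $I(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) is \cite[Lemme 1(c)]{CTL}. For (b), scale $u$ so that $\min_i v(u_i)=0$, and reduce.

For (c), let $E/K$ be a finite extension over which $f(x)-tg(y)$ has a nontrivial zero. The $t$-adic valuation ring of $K$ is excellent, so
\[
[E:K]=\sum_v v(t)\,[\kappa_v:k].
\]
Here $v$ runs through the normalized valuations of $E$ above the $t$-adic one, and $\kappa_v$ is the residue field. If $f$ or $g$ is isotropic over $\kappa_v$, then $I(f)$ or $I(g)$ divides $[\kappa_v:k]$. If neither is, (b) shows that $d$ divides $v(t)$. Every term of the sum is therefore divisible by $\gcd(I(f),I(g))$.

For (d), let $a$ be a nontrivial zero of $f$ over a finite extension $E/k$. Let $v$ be the valuation of $E(x)$ given by the order of vanishing at $a$. Its residue field is purely transcendental over $E$, and $0<v(f(x))<d$. By (b), the form $g$ is isotropic over this residue field. By (a), $X_g$ has a zero-cycle of degree $1$ over $E$. Hence $I(g)$ divides $[E:k]$.
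\end{proof}

For an $m$-cycle $C$ on a proper $k$-scheme and line bundles $L_1,\dots,L_m$, we write $(L_1\cdots L_m\cdot C)$ for the degree over $k$ of $c_1(L_1)\cdots c_1(L_m)\cap C$. A factor repeated $m$ times is written $L^{\cdot m}$.

\begin{lemma}\label{l2}
Let $V$ be a proper $k$-scheme and $B\subset V$ a closed subscheme. Let $C,C'$ be $m$-cycles which agree on $V\setminus B$. For $1\leq i\leq m$, let $L_i,L_i'$ be line bundles on $V$ which are isomorphic on $V\setminus B$. Then
\[
(L_1\cdots L_m\cdot C)\equiv(L'_1\cdots L'_m\cdot C')\pmod{I(B)}.
\]
\end{lemma}

\begin{proof}
Chern classes commute with restriction to open sets \cite[Prop.~2.5]{Fu}. The two zero-cycle classes thus have the same image in $\CH_0(V\setminus B)$. By \cite[Prop.~1.8]{Fu}, their difference comes from $\CH_0(B)$.
\end{proof}

Let $V$ be a normal integral noetherian $k$-scheme with function field $F$, and let $u\in F^N$ be nonzero. We denote by $\I_u$ the fractional ideal of $\OO_V$ generated by the coordinates of $u$. We say that $V$ is \emph{adapted} to $u$ if $\I_u$ is invertible. In that case $u$ defines a morphism $\pi_u:V\to\PP^{N-1}_k$, and $\pi_u^*\OO(1)\simeq\I_u$. Starting from a projective model of $F$ over a field or over $k[[t]]$, one gets a model adapted to any finite set of vectors by normalizing the closure of a graph.

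\begin{lemma}\label{l3}
Suppose that $V$ is adapted to $u$ and that $f(u)\neq0$. Then $\I_u^d=f(u)\OO_V$ outside $\pi_u^{-1}(X_f)$. On any open subset of $V$, two invertible fractional ideals are equal as soon as their $n$-th powers are equal for some $n\geq1$.
\end{lemma}

\begin{proof}
Locally $u=au'$, where $a$ generates $\I_u$ and the coordinates of $u'$ generate $\OO_V$. Then $f(u)=a^df(u')$, and $f(u')$ is a unit outside $\pi_u^{-1}(X_f)$. For the second statement, an element of $F$ whose $n$-th power is a unit is itself a unit, since $V$ is normal.
\end{proof}

\section{Representation of one form by another}

For a finitely generated extension $F/k$ and a vector $u$ over $F$, put $\deg u=[F:k(u)]$ if this is finite, and $\deg u=0$ otherwise.

\begin{theorem}\label{t1}
Let $f$ and $g$ be forms over $k$, in $r$ and $n$ variables. Put $e=\gcd(I(f),I(g))$.
\begin{enumerate}
\item[(a)] Let $F/k$ be finitely generated, of transcendence degree $q\geq\max(r,n)$. If $u\in F^r$ and $u'\in F^n$ satisfy $f(u)=g(u')\neq0$, then
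\[
\deg u\equiv\deg u'\pmod e.
\]
\item[(b)] Assume that $e>1$, or that $f$ is nondegenerate and $I(g)>1$. If $g$ represents $f(x)$ over $k(x_1,\dots,x_r)$, then $r\leq n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a normal projective model $V$ of $F/k$ adapted to $u$, $u'$, $(u,1)$ and $(u',1)$. Let
\[
B=\pi_u^{-1}(X_f)\cup\pi_{u'}^{-1}(X_g).
\]
Each closed point of $B$ maps to $X_f$ or to $X_g$, so $e$ divides $I(B)$. By Lemma~\ref{l3}, we have $\I_u=\I_{u'}$ on $V\setminus B$. On this open set it follows that
\[
\I_{(u,1)}=\I_u+\OO_V=\I_{u'}+\OO_V=\I_{(u',1)}.
\]
Since $r\leq q=\dim V$, the projection formula for $\pi_{(u,1)}:V\to\PP^r$ gives $(\I_{(u,1)}^{\cdot q}\cdot V)=\deg u$. The same holds for $u'$. Lemma~\ref{l2} now gives (a).

In (b) we have $e>1$ in both cases, by Lemma~\ref{l1}(d). Suppose that $n<r$ and $f(x)=g(u')$. Applying (a) to $F=k(x)$ and $u=x$ gives $1\equiv0\pmod e$, a contradiction.
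\end{proof}

\section{Multiplicative forms, I}

\begin{theorem}\label{t2}
Let $f_1$, $f_2$, $g$ be forms over $k$, in $r$, $s$, $n$ variables. Suppose that
\[
f_1(x)f_2(y)=g(z)\quad\text{for some } z\in k(x,y)^n.
\]
Put $e=\gcd(I(f_1),I(f_2),I(g))$. Then
\begin{equation}\label{hopf}
\binom ni\equiv0\pmod e\qquad\text{for } n-s<i<r.
\end{equation}
If $f_1$ and $f_2$ are nondegenerate, then $e=I(g)$.
\end{theorem}

\begin{proof}
The last assertion follows from Lemma~\ref{l1}(a) and (d), applied over $k(y)$ and over $k(x)$.

By Lemma~\ref{l1}(a), we may take $k(x_1,y_1)$ as ground field. Then $k(x,y)$ is the function field of $\PP^{r-1}\times\PP^{s-1}$. Let $V$ be a normal projective model adapted to $x$, $y$ and $z$. Let $B$ be the union of the inverse images of $X_{f_1}$, $X_{f_2}$ and $X_g$. Then $e$ divides $I(B)$, and $\I_z=\I_x\I_y$ on $V\setminus B$ by Lemma~\ref{l3}.

Let $\xi,\eta,\zeta$ be the first Chern classes of $\I_x,\I_y,\I_z$. We have $\xi^r=\eta^s=\zeta^n=0$. Since $(\pi_x,\pi_y)$ is birational, $\xi^{r-1}\eta^{s-1}$ has degree $1$ on $V$. For $n-s<i<r$, Lemma~\ref{l2} gives, modulo $e$,
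\[
0=\deg\bigl(\zeta^n\xi^{r-1-i}\eta^{s-1-n+i}\bigr)
\equiv\deg\bigl((\xi+\eta)^n\xi^{r-1-i}\eta^{s-1-n+i}\bigr)=\binom ni.\qedhere
\]
\end{proof}

\begin{corollary}\label{c1}
Let $f$ be a multiplicative form in $N\geq2$ variables with $I(f)>1$. Then $I(f)$ is a prime number $p$, and $N$ is a power of $p$. Conversely, every prime power occurs as $N$, for a suitable field and a suitable degree.
\end{corollary}

\begin{proof}
By Theorem~\ref{t2}, $I(f)$ divides $\binom Ni$ for $0<i<N$. The gcd of these numbers is $p$ if $N$ is a power of a prime $p$, and is $1$ otherwise.

Conversely, the norm form of a field extension $L/k$ of degree $p^c$ is multiplicative. If $[E:k]$ is prime to $p$, then $E\otimes_kL$ is a field, and the form remains anisotropic over $E$. Its index is therefore divisible by $p$.
\end{proof}

\begin{remark}
Modulo a prime $p$, condition \eqref{hopf} is the only constraint on $(r,s,n)$ if the field and the degree may vary. Suppose that it holds. By \cite{EK}, for large $c$ there are subsets $A_1,A_2,A_3$ of $(\mathbb Z/p)^c$, with $r,s,n$ elements, such that $A_1+A_2\subset A_3$. Take $k=\mathbb C(t_1,\dots,t_c)$ and $L=k(t_1^{1/p},\dots,t_c^{1/p})$. Restrict the norm form of $L/k$ to the spans of the monomials indexed by $A_1$, $A_2$ and $A_3$. This gives a composition formula of size $(r,s,n)$ with $p\mid e$.
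\end{remark}

\section{Incompressible hypersurfaces}

Let $Y$ be an integral proper variety of dimension $m$ over a field $K$. For an $m$-cycle $\alpha$ on $Y\times Y$, define integers $\deg_1\alpha$ and $\deg_2\alpha$ by
\[
\mathrm{pr}_{j*}\alpha=(\deg_j\alpha)[Y].
\]
One calls $Y$ \emph{incompressible} if every rational map $Y\dashrightarrow Y$ is dominant.

For a form $f$ over $k$ in $N\geq2$ variables, consider the hypersurface
\[
Y_f:\quad f(z)=tw^d
\]
in $\PP^N$, over $k(t)$ or $k((t))$. It has dimension $m=N-1$, and it is integral by Eisenstein's criterion at $t$. By Lemma~\ref{l1}(c), $I(f)$ divides $I(Y_f)$. Over $k(t)$, setting $w=1$ identifies its function field with $k(z)$, where $t=f(z)$.

\begin{theorem}\label{t3}
Let $f$ be a form over $k$ in $N\geq2$ variables, and let $K=k(t)$. Every $m$-cycle $\alpha$ on $Y_f\times_KY_f$ satisfies
\[
\deg_1\alpha\equiv\deg_2\alpha\pmod{I(f)}.
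\]
In particular, if $I(f)>1$, then $Y_f$ is incompressible.
\end{theorem}

\begin{proof}
We may assume that $\alpha$ is an integral subvariety. Its function field $F$ has transcendence degree $N$ over $k$.

Suppose that one of the projections, say the second, sends $\alpha$ into $\{w=0\}$. Then $\deg_2\alpha=0$, and $f$ is isotropic over $F$. If $\deg_1\alpha\neq0$, it is the degree of $F$ over a purely transcendental extension of $k$. It is therefore divisible by $I(f)$, by Lemma~\ref{l1}(a).

Otherwise the generic point of $\alpha$ is given by $u,u'\in F^N$ with $f(u)=f(u')=t$. We have $\deg_1\alpha=\deg u$ and $\deg_2\alpha=\deg u'$, and Theorem~\ref{t1}(a) applies.

For the last assertion, take for $\alpha$ the graph of a rational map.
\end{proof}

\begin{corollary}\label{c2}
Let $d\geq2$ and $m\geq1$. Let $Y$ be the generic hypersurface, or the generic diagonal hypersurface, of degree $d$ and dimension $m$, over the field generated over $k$ by its coefficients. Every rational map $Y\dashrightarrow Y$ is dominant, of degree congruent to $1$ modulo $d$.
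\end{corollary}

\begin{proof}
By Lemma~\ref{l1}(c) and induction, $t_1z_1^d+\dots+t_Nz_N^d$ has index $d$ over $k(t_1,\dots,t_N)$. Theorem~\ref{t3} then gives $\deg_1\equiv\deg_2\pmod d$ for the generic diagonal hypersurface.

In the generic hypersurface, specialize the non-diagonal coefficients to $0$, one at a time. Each step is a flat projective family with integral fibres over a discrete valuation ring. Specialization of cycles commutes with proper push-forward \cite[\S20.3]{Fu}, so it preserves $\deg_1$ and $\deg_2$. The congruence thus holds for the generic hypersurface as well.
\end{proof}

Over $k((t))$ one can also control maps from $Y_f$ to other varieties.

\begin{theorem}\label{t4}
Let $k$ be of characteristic zero, $K=k((t))$, and $f$ a form over $k$ in $N\geq2$ variables. Let $p$ be a prime with $p\mid I(f)$ and $p^2\nmid d$. Let $Z$ be an integral proper $K$-variety with $p\mid I(Z)$, and suppose that $Z$ has a closed point of degree prime to $p$ over $K(Y_f)$.

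Then $\dim Z\geq\dim Y_f$. If equality holds, then $Y_f$ has a closed point of degree prime to $p$ over $K(Z)$.
\end{theorem}

\begin{proof}
Let $F$ be the residue field of the given point, and put $n=[F:K(Y_f)]$. Replace $Z$ by the closure of the image of $\operatorname{Spec}F$. Then $K(Z)\subset F$, and it suffices to show that this extension is finite of degree prime to $p$.

By \cite{Hi}, the field $K(Z)$ has a regular flat projective model $\mathcal Z$ over $k[[t]]$ whose generic fibre maps to $Z$, and whose special fibre $\sum m_jZ_j$ has smooth components. Since $k[[t]]$ is henselian, the index of the generic fibre is the gcd of the integers $m_jI(Z_j)$ \cite[Thm.~8.2]{GLL}. Thus $p\mid I(Z_j)$ whenever $p\nmid m_j$. We can therefore write
\[
\operatorname{div}(t)=pD+A,
\]
where $D$ and $A$ are effective Cartier divisors, and the support of $A$ has index divisible by $p$.

Let $\mathcal V$ be a normal flat projective model of $F$ over $k[[t]]$, adapted to $z$, with a morphism $\varphi:\mathcal V\to\mathcal Z$. Put $B=\pi_z^{-1}(X_f)$. Outside $B$ we have $\I_z^d=t\OO_{\mathcal V}$, by Lemma~\ref{l3}. The cycle of the special fibre is thus $dC+C'$, with $C$ an integral $m$-cycle and $C'$ supported on $B$.

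On the generic fibre, $\pi_z$ has degree $dn$ over $\PP^m_K$. By flatness, $(\I_z^{\cdot m}\cdot(dC+C'))=dn$. The cycle $C'$ contributes nothing, because $\dim X_f<m$. Hence
\[
(\I_z^{\cdot m}\cdot C)=n.
\]

The trace of $B\cup\varphi^{-1}(A)$ on the special fibre has index divisible by $p$. Outside this closed set, Lemma~\ref{l3} gives $\OO(-\varphi^*D)=\I_z^{d/p}$, and we have $[\varphi^*D]=(d/p)C$. By Lemma~\ref{l2},
\[
\bigl(\OO(-\varphi^*D)^{\cdot m}\cdot[\varphi^*D]\bigr)\equiv(d/p)^{m+1}n\not\equiv0\pmod p.
\]
By the projection formula, the left-hand side is zero if $\dim Z<m$, and is a multiple of $[F:K(Z)]$ if $\dim Z=m$. The theorem follows.
\end{proof}

The condition $p^2\nmid d$ cannot be omitted. If $f$ is the square of an anisotropic quadratic form, then $Y_f$ has a rational map to $\operatorname{Spec}K(\sqrt t)$.

\section{Multiplicative forms, II}

We now turn to nonsingular forms. The correspondences used below are modelled on Rost's decomposition of the motive of a Pfister quadric \cite{Ro}.

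\begin{theorem}\label{t5}
Let $k$ be a field in which $d$ is invertible, and let $f$ be a nonsingular multiplicative form of degree $d$ over $k$, in $N\geq2$ variables. Then $I(f)\leq2$.

In particular, if $d$ is odd, then $X_f$ has a zero-cycle of degree $1$.
\end{theorem}

\begin{proof}
By Corollary~\ref{c1}, we may assume that $I(f)$ is a prime $p$, and we must show that $p=2$. All congruences below are modulo $p$.

Write $f(z)f(y)=f(\mu)$, with $\mu\in k(z,y)^N$. Replace $k$ by $k(y_1)$, and divide $y$ and $\mu$ by $y_1$. We then have $y=(1,y_2,\dots,y_N)$. Put $K=k(t)$, $m=N-1$ and $Y=Y_f$. Let $Q\subset\PP^{2m+1}_K$ be the hypersurface $f(x)=tf(y)$. The varieties $Y$ and $Q$ are smooth and geometrically connected, of dimensions $m$ and $2m$. The identity defines a rational map
\[
Y\times\PP^m\dashrightarrow Q,\qquad(z,y)\mapsto[\mu:y].
\]
Let $V$ be a normal projective variety with a birational morphism to $Y\times\PP^m$, adapted to $\mu$, $y$ and $(\mu,y)$. Denote by $a:V\to Y$ and $b:V\to Q$ the resulting morphisms. Let $h$ be the hyperplane class of $Q$, and put $H=c_1(\I_y)$. For $0\leq i\leq m$, define
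\[
\alpha_i=(a,b)_*\bigl(H^{m-i}\cap[V]\bigr)\in\CH_{m+i}(Y\times Q).
\]

\medskip
\emph{We first compute the two projections of $\alpha_i$.}

The degree of $b$ is $\delta=[k(y)(z):k(y)(\mu)]$. Theorem~\ref{t1}(a), applied over $k(y)$ to the forms $f$ and $f(y)\cdot f$, shows that $\delta$ is finite and that $\delta\equiv1$.

Let $T\subset Q$ be the subscheme $y=0$, which has dimension $m-1$. Above $Q\setminus T$ we have $H=b^*h$. The projection formula and the localization sequence give
\begin{equation}\label{top}
b_*\bigl(H^{m-i}\cap[V]\bigr)=\delta\,h^{m-i}\quad\text{in }\CH_{m+i}(Q).
\end{equation}

Define integers $a_i$ by
\begin{equation}\label{bottom}
a_*\bigl((b^*h)^iH^{m-i}\cap[V]\bigr)=a_i[Y].
\end{equation}
They may be computed on the generic fibre of $a$. This is a normal projective variety over $k(z)$, mapped birationally onto $\PP^m$ by $\pi_y$. Over $k(z)$, the form $f$ still has index $p$, and $f(z)$ is a nonzero constant. By Lemma~\ref{l3}, we have $\I_\mu=\I_y$ outside a closed subset of index divisible by $p$. Outside this subset, $b^*\OO(1)\simeq\I_\mu+\I_y=\I_y$. Lemma~\ref{l2} gives $a_i\equiv\deg H^m=1$.

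\medskip
\emph{We then compute a Lefschetz number.}

Let $\ell$ be a prime invertible in $k$. Write $H_j$ for homology with $\mathbb Q_\ell$-coefficients over $\overline K$, ignoring Tate twists. The correspondence $\alpha_i$ and its transpose induce maps
\[
\alpha_i:H_j(Y)\to H_{j+2i}(Q),\qquad
\alpha_i^t:H_j(Q)\to H_{j+2i-2m}(Y).
\]
An $m$-cycle on $Y\times Y$ acts on the lines $H_0(Y)$ and $H_{2m}(Y)$ by $\deg_1$ and $\deg_2$ respectively. By the weak Lefschetz theorem, $H_j(Q)=0$ for odd $j<2m$. For $i<m$, the space $H_{2i}(Q)$ is a line, spanned by a class $l_i$ with $l_i\cdot h^i=1$. Formulas \eqref{bottom} and \eqref{top} give
\begin{equation}\label{act}
\alpha_i(\mathrm{pt})=a_il_i,\qquad
\alpha_{m-i}^t(l_i)=\delta\cdot\mathrm{pt}\qquad(0\leq i<m).
\end{equation}

Consider $\beta=\alpha_m^t\circ\alpha_0\in\CH_m(Y\times Y)$. By \eqref{act}, we have $\deg_1\beta=a_0\delta\equiv1$. Theorem~\ref{t3} then gives $\deg_2\beta\equiv1$.

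The trace of $\beta$ on $H_j(Y)$ equals the trace of $\alpha_0\circ\alpha_m^t$ on $H_j(Q)$. It is therefore zero for odd $j$. For $j=2i$ with $0<i<m$, it is the scalar $c_i$ by which $\alpha_0\circ\alpha_m^t$ acts on $l_i$. To study this scalar, form
\[
\gamma_i=\alpha_{m-i}^t\circ\alpha_0\circ\alpha_m^t\circ\alpha_i\in\CH_m(Y\times Y).
\]
By \eqref{act}, we have $\deg_1\gamma_i=a_ic_i\delta$. On the other hand $\deg_2\gamma_i=0$, because $\alpha_m^t\circ\alpha_i$ sends $H_{2m}(Y)$ to $H_{2m+2i}(Y)=0$. By Theorem~\ref{t3}, the integer $a_ic_i\delta$ is divisible by $p$. Since $a_i\equiv\delta\equiv1$, we get $c_i\in p\mathbb Z_{(p)}$.

The Lefschetz trace formula now reads
\[
\deg(\beta\cdot\Delta_Y)=\deg_1\beta+\sum_{0<i<m}c_i+\deg_2\beta\equiv2.
\]
The left-hand side is the degree of a zero-cycle on $Y\times_KY$. It is divisible by $p$, because $p$ divides $I(Y)$. Hence $p=2$.
\end{proof}

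\begin{remark}
The hypothesis $I(f)>1$ in Corollary~\ref{c1} cannot be weakened to anisotropy. The norm form of a field extension of degree $6$ is an anisotropic multiplicative form in $6$ variables. Nor can nonsingularity be omitted from Theorem~\ref{t5}, as norm forms of extensions of odd prime degree show.

Two cases of the existence question for nonsingular multiplicative forms of degree $d\geq3$ are not settled here: forms of even degree and index $2$, and anisotropic forms which have a zero-cycle of degree $1$.
\end{remark}

\end{document}
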